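# The sharp shape theorem for anisotropic Hastings–Levitov clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson Viklund, Sola and Turner proved that the conformal maps of anisotropic Hastings–Levitov clusters converge locally uniformly to a Loewner map as the particle capacity $c$ tends to $0$. We prove that the clusters converge in Hausdorff distance, with a rate that is uniform over all attachment laws. For a positive Hölder attachment density, the distance is asymptotic to an explicit constant times $\sqrt c\log(1/c)$. For HL(0) we also find the $\log\log$ correction and prove that the remainder is tight. Under a nondegeneracy condition on the anisotropy the correction changes, and we identify the limit law of the distance.

## 1. Results

### The model

Let $\Delta=\{|w|>1\}$ and let $K_0$ be the closed unit disc. A particle is a set $P\subset\Delta$ admitting a conformal map $F:\Delta\to\Delta\setminus P$ with $F(w)=e^cw+O(1)$ at infinity, where $c>0$. We let $c\to0$ and assume, for a fixed $\Lambda$, that
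$$P\subset\{|w-1|\le\Lambda\sqrt c\}.$$
This includes the particles in the shape theorem of [JST], whose capacity is comparable to their squared diameter. No symmetry or smoothness is assumed.

Let $\Theta_1,\Theta_2,\dots$ be independent angles with law $\nu$, and put
$$F_k(w)=e^{i\Theta_k}F(e^{-i\Theta_k}w),\qquad \Phi_k=F_1\circ\dots\circ F_k,\qquad K_k=\mathbb C\setminus\Phi_k(\Delta).$$
This is the model AHL($\nu$). Uniform $\nu$ gives HL(0). Let $\Psi_t$ solve
$$\partial_t\Psi_t(w)=w\Psi_t'(w)\int\frac{w+e^{i\theta}}{w-e^{i\theta}}\,\nu(d\theta),\qquad\Psi_0(w)=w,$$
and let $\mathcal K_t=\mathbb C\setminus\Psi_t(\Delta)$. The Green functions $G_k=\log|\Phi_k^{-1}|$ and $g_t=\log|\Psi_t^{-1}|$ are extended by zero to $K_k$ and $\mathcal K_t$. Fix $T>0$ and set
$$n=\lfloor T/c\rfloor,\qquad \varepsilon=\sqrt c,\qquad L=\log(1/\varepsilon),\qquad m(x)=\sqrt2\,x-\frac3{2\sqrt2}\log x .$$

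### Previous results

The shape theorem [JST, Theorem 2] states that $\Phi_n\to\Psi_T$ locally uniformly in $\Delta$. It gives no rate. Later work on AHL($\nu$) treats the harmonic measure flow [LT] and large deviations in the same topology [BGV].

More is known in the isotropic case.

- Norris and Turner [NT, Theorem 3.1] bound the relative Hausdorff error of HL(0) by a constant times $c^{1/3}(\log 1/c)^8$. Their bound holds over much longer times than those considered here.
- Norris, Silvestri and Turner [NST, Theorem 1.1] prove, for every $\eta>0$, that with high probability $|\Phi_k(w)-e^{ck}w|\le Cc^{1/2-\eta}$ for all $k\le n$ and $|w|\ge1+c^{1/2-\eta}$.
- Silvestri [S] shows that the fluctuations of the maps converge to a log-correlated Gaussian field.
- For the stationary half-plane model, Berger and Procaccia [BP] bound the maximal height fluctuation on $[0,t]$ at time $t$ by $\beta\log t$, for an unspecified large $\beta$.

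As far as I know, neither a matching lower bound nor the leading constant of the maximal deviation was known for any of these models.

### New results

The sharp results use the following assumption.

**(R)** $\nu=h(\theta)\,d\theta/2\pi$, where $h$ is strictly positive and Hölder continuous on the circle.

Under (R), $\Psi_T'$ extends continuously and without zeros to the unit circle (see §3). Put
$$\sigma(\theta)=|\Psi_T'(e^{i\theta})|,\qquad\sigma_*=\max\sigma,\qquad \mathcal D=\frac{d_H(K_n,\mathcal K_T)}{\sigma_*\sqrt c},$$
where $d_H$ is Hausdorff distance. We write $O_{\mathbb P}(b)$ for a quantity whose ratio to $b$ is tight as $c\to0$.

**Theorem 1.** Assume (R).

**(a)** $c^{-1/2}\max_{K_n}g_T=m(L)+O_{\mathbb P}(1)$.

**(b)** $\mathcal D=\sqrt2L+O_{\mathbb P}(\log L)$. In particular,
$$\frac{d_H(K_n,\mathcal K_T)}{\sqrt c\,\log(1/c)}\longrightarrow\frac1{\sqrt2}\max_{|w|=1}|\Psi_T'(w)|\quad\text{in probability.}$$

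**(c)** If $\sigma$ is constant, then $\mathcal D=m(L)+O_{\mathbb P}(1)$. Thus for HL(0),
$$d_H(K_n,e^TK_0)=e^T\sqrt{\frac c2}\left(\log\frac1c-\frac32\log\log\frac1c+O_{\mathbb P}(1)\right).$$

**(d)** Suppose that $\sigma$ attains its maximum at exactly $J$ points $\theta_1,\dots,\theta_J$, and that $\sigma_*-\sigma(\theta)\asymp(\theta-\theta_j)^2$ near each $\theta_j$. Then
$$\frac{\mathcal D-\sqrt2L+\frac5{2\sqrt2}\log L}{\sqrt{\frac12\log L}}\ \Longrightarrow\ \max(\mathcal N_1,\dots,\mathcal N_J),$$
where the $\mathcal N_j$ are independent standard normal variables.

The centring in (a) does not depend on $\nu$, $T$ or the particle shape.

For an example of (d), take $h=1+b\cos J\theta$ with $0<b<1$ and $J\ge2$. With $b'=b(1-e^{-JT})$ we have
$$\Psi_T(w)=e^Tw(1+b'w^{-J})^{1/J},\qquad\sigma(\theta)=e^T|1+b'e^{-iJ\theta}|^{1/J-1},$$
and $\sigma$ has $J$ nondegenerate maxima.

The second theorem strengthens the conclusion of [JST] with no assumption on $\nu$.

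**Theorem 2.** There are $C,c_0>0$, depending only on $T$ and $\Lambda$, with the following property. For every $\nu$ and $c<c_0$, with probability at least $1-\exp(-c^{-1/5})$, for all $t\le T$ and $k=\lfloor t/c\rfloor$,
$$\sup_{\log|w|\ge c^{1/8}}\left|\frac{\Phi_k(w)}{\Psi_t(w)}-1\right|\le Cc^{1/8},\qquad d_H(K_k,\mathcal K_t)\le\frac C{\sqrt{\log(1/c)}}.$$

I do not claim that the rates in Theorem 2 are optimal. In Theorem 1(a) and (c), I prove tightness but not convergence in law.

### Method and outside input

We replace the particles one at a time by Gaussian fields inside a low-temperature free energy. The main point is that the total error is $O(1)$, although each increment depends nonlinearly on the earlier ones.

Lindeberg replacement for free energies and soft maxima appears in [Ch, CH, CCK]. Reversing the order of the maps to obtain a Markov chain is standard; see for example [BP]. We linearise the limiting flow by its classical Koenigs function.

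Besides textbook results, we use one theorem. Fix a smooth, nonnegative, compactly supported covariance function $\mathsf k$ on $\mathbb R$ with $\mathsf k(0)=1$. Let $Y_t$ be the stationary centred Gaussian field with
$$\mathbb E\,Y_t(x)Y_t(y)=\int_1^{e^t}\mathsf k(v(x-y))\frac{dv}v .$$
For $|x-y|\le4$ this covariance equals $-\log(e^{-t}+|x-y|)+O(1)$.

**Freezing theorem** (Madaule, Rhodes and Vargas [MRV, Theorems 2.1 and 2.2], in dimension one). For $\beta>\sqrt2$, the variable $e^t\int_0^1e^{\beta(Y_t(x)-m(t))}dx$ converges in law as $t\to\infty$ to an almost surely positive and finite limit.

**Conventions.** The capacity $c$ is always small. Constants $C$ may change from line to line. They depend on $T$ and $\Lambda$, and in §§3–6 also on $h$. "With high probability" means with probability tending to $1$.

## 2. Logarithmic coordinates

Let $\mathbb H=\{\operatorname{Re}z>0\}$ and $\kappa(z)=\coth(z/2)=1+2\sum_{j\ge1}e^{-jz}$. For $r=\operatorname{Re}z$, the series and Parseval's identity give
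$$|\kappa(z)|\le1+\frac2r,\quad|\kappa'(z)|\le\frac2{r^2},\quad\int_0^{2\pi}|\kappa(z-i\theta)|^2\frac{d\theta}{2\pi}\le1+\frac2r,\quad\int_0^{2\pi}|\kappa'(z-i\theta)|^2d\theta\le\frac C{r^3}.\tag{1}$$

Put $p(z)=\int\kappa(z-i\theta)\,\nu(d\theta)$, and let $\varphi_t$ be the flow of $\dot z=p(z)$ in $\mathbb H$. It commutes with translation by $2\pi i$ and satisfies $\partial_t\varphi_t=p(\varphi_t)=\varphi_t'\,p$. Hence $\Psi_t(e^z)=e^{\varphi_t(z)}$.

Put $q(z)=\log(F(e^z)/e^z)$, with $q(+\infty)=c$.

**Lemma 3.** There is a probability measure $\mu$ on $[-C\varepsilon,C\varepsilon]$ such that $q(z)=c\int\kappa(z-ix)\,\mu(dx)$.

*Proof.* The Schwarz lemma gives $\operatorname{Re}q\ge0$. Herglotz's theorem then gives the formula for some probability measure $\mu$ on the circle. It remains to locate its support.

Let $\delta=\Lambda\varepsilon$. By reflection in the unit circle, $F^{-1}$ extends to a univalent function $\hat G$ on $\{|w-1|>\delta\}$, with $\hat G(0)=0$. By the area theorem,
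$$\hat G(w)=e^{-c}\Big(w+b_0+\sum_{j\ge1}b_j\delta^{j+1}(w-1)^{-j}\Big),\qquad|b_j|\le1\quad(j\ge1).$$
Setting $w=0$ gives $b_0=O(\delta^2)$. So $\hat G$ maps the circle $|w-1|=2\delta$ into $B(1,C\varepsilon)$, and its range contains the complement of this disc. Therefore $F$ extends continuously, with modulus $1$, to the part of the unit circle outside that disc. The measure $\mu$ vanishes there. ∎

Define
$$Z_0(z)=z,\qquad Z_k=Z_{k-1}+q(Z_{k-1}-i\Theta_k),\qquad R_k=\operatorname{Re}Z_k.$$
Then $e^{Z_k(z)}=F_k\circ\dots\circ F_1(e^z)$. So for each fixed $k$, the random function $Z_k$ has the same law as the lift $\tilde\Phi_k(z)=z+\log(\Phi_k(e^z)/e^z)$.

By Lemma 3 and (1), $R_k$ is nondecreasing, with increments at most $c(1+2/R_{k-1})$. Hence
$$\operatorname{Re}z\le R_k\le2+3T\qquad(\varepsilon\le\operatorname{Re}z\le1,\ k\le n).\tag2$$

## 3. The fluctuation field

In §§3–6 we assume (R). Let $a=\min h>0$, and let $\alpha\in(0,\frac12]$ be a Hölder exponent of $h$. By Privalov's theorem, $p$ is bounded and $\alpha$-Hölder on $\overline{\mathbb H}$. Also $\operatorname{Re}p(i\theta)=h(\theta)$ and $\operatorname{Re}p\ge a$. Cauchy's estimate gives $|p'|\le Cr^{\alpha-1}$ and $|p''|\le Cr^{\alpha-2}$, where $r=\operatorname{Re}z$.

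Let $H$ be a primitive of $1/p$. It is bi-Lipschitz, because $H'$ is bounded, $\operatorname{Re}H'\ge1/C$ and $\mathbb H$ is convex. Since $H\circ\varphi_t=H+t$, the maps $\varphi_t$ are uniformly bi-Lipschitz. Moreover $\varphi_t'=p(\varphi_t)/p$ is $\alpha$-Hölder and nonzero on $\overline{\mathbb H}$.

Write $z_k=\varphi_{ck}(z)$ and define
$$X_k(z)=\varepsilon^{-1}p(z)\,\big[H(Z_k(z))-H(z)-ck\big],\qquad U=\operatorname{Re}X_n .$$
The function $X_k$ is holomorphic, $2\pi i$-periodic, and vanishes at $+\infty$. The bracket equals $H(Z_k)-H(z_k)$, so
$$|Z_k-z_k|\le C\varepsilon|X_k|.\tag3$$

### One step

Suppose $\varepsilon\le\operatorname{Re}z\le1$. At step $k$ write
$$u=Z_{k-1}(z),\quad R=\operatorname{Re}u,\quad\hat q=q(u-i\Theta_k),\quad\hat q'=q'(u-i\Theta_k),$$
and let $\mathbb E'$ denote expectation over $\Theta_k$ only. Lemma 3 gives $\mathbb E'\hat q=c\int p(u-ix)\,\mu(dx)$. Together with (1), (2) and the boundedness of $h$, this yields $\mathbb E'\operatorname{Re}\hat q\ge ac$ and
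$$\begin{aligned}|\hat q|&\le Cc/R,&\mathbb E'|\hat q|^2&\le Cc^2/R,&\mathbb E'\hat q&=cp(u)+O(c\varepsilon R^{\alpha-1}),\\ |\hat q'|&\le Cc/R^2,&\mathbb E'|\hat q'|^2&\le Cc^2/R^3,&\mathbb E'\hat q'&=cp'(u)+O(c\varepsilon R^{\alpha-2}).\end{aligned}\tag4$$

Let $\xi_k=X_k-X_{k-1}$. Since $\operatorname{Re}\hat q\ge0$, Taylor's formula gives
$$\xi_k=\varepsilon^{-1}p(z)\big[\hat q/p(u)-c+O(R^{\alpha-1}|\hat q|^2)\big].\tag5$$
Using $R\ge\varepsilon$, we obtain
$$|\xi_k|\le C\varepsilon/R,\qquad\mathbb E'|\xi_k|^2\le Cc/R,\qquad|\mathbb E'\xi_k|\le CcR^{\alpha-1}.\tag6$$

### Exponential moments

Let $A\ge2$ be a large constant, to be fixed shortly. For $\rho\in[A\varepsilon,\varepsilon L]$ put
$$\mathcal S_\rho=\{\rho/2\le\operatorname{Re}z\le3\rho\},\qquad s_k=\rho+ck,\qquad\tau_k=s_k/\rho .$$
For $z\in\mathcal S_\rho$ we have $\operatorname{Re}z_k\asymp s_k$ and $|z_k-z|\le Cs_k$. None of the constants so far depends on $A$.

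**Lemma 4.** There is a constant $B$ such that, if $A$ is large enough, then $\mathbb Ee^{7|X_k(z)|}\le C\tau_k^B$ for all $z\in\mathcal S_\rho$ and $k\le n$.

*Proof.* Let $\omega\in\{\pm1,\pm i\}$. By (6), $\mathbb E'e^{24\operatorname{Re}(\omega\xi_k)}\le1+C_1c/R$.

Put $B=\max(1,C_1/a)$ and $x=\operatorname{Re}\hat q/R$. Then $0\le x\le C/A^2$, so $2Bx\le1$ for large $A$. Hence $(1+x)^{-2B}\le(1+2Bx)^{-1}\le1-Bx$, and
$$\mathbb E'(R_{k-1}/R_k)^{2B}\le1-C_1c/R .$$
By Cauchy–Schwarz, $e^{12\operatorname{Re}(\omega X_k)}(R_0/R_k)^B$ is a supermartingale.

By (3), $R_k/R_0\le C\tau_k(1+|X_k|)$. Summing over $\omega$ and using $12/\sqrt2>8$ gives
$$\mathbb E\big[e^{8|X_k|}(1+|X_k|)^{-B}\big]\le C\tau_k^B,$$
which implies the claim. ∎

Fix $A$ so large that Lemma 4 holds and that, for $z\in\mathcal S_\rho$,
$$|X_k(z)|\le\sqrt{\tau_k}\quad\Longrightarrow\quad|Z_k-z_k|\le C\varepsilon\sqrt{\tau_k}\le Cs_k/A\le\tfrac12\operatorname{Re}z_k.\tag7$$
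We shall use three scales:
$$\rho_0=A\varepsilon,\qquad\rho_1=\varepsilon L^{1/4},\qquad\rho_2=\varepsilon L^{3/4}.$$

**Lemma 5.** With high probability both of the following hold.

1. $|X_n|\le CL$ on $\{\operatorname{Re}z\ge\rho_0\}$.
2. For all $k\le n$ and $\operatorname{Re}z\ge\rho_2$, we have $Z_k'(z)=(1+O(L^{-1/4}))\,p(Z_k(z))/p(z)$.

The same is true when each $Z_k$ is replaced by $\tilde\Phi_k$.

*Proof.* If $f$ is holomorphic and $2\pi i$-periodic on $\{\operatorname{Re}z\ge r/2\}$, vanishes at $+\infty$, and $r<1$, then the maximum principle and subharmonicity give
$$\sup_{\operatorname{Re}z\ge r}e^{|f|}\le Cr^{-2}\int_{[r/2,3r/2]\times[0,2\pi]}e^{|f|}.\tag8$$
Part 1 follows from (8), Lemma 4 with $\rho=\rho_0$, and Markov's inequality.

For part 2 let $r=\rho_2$ and $D_k=\log Z_k'-\log p(Z_k)+\log p(z)$, with the branch vanishing at $+\infty$. Take $r/2\le\operatorname{Re}z\le3r/2$. The increment $\zeta=D_k-D_{k-1}$ satisfies
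$$\zeta=\hat q'-\frac{p'(u)}{p(u)}\hat q+O(|\hat q'|^2+R^{-2}|\hat q|^2).$$
So (4) gives $|\zeta|\le Cc/R^2$, $\mathbb E'|\zeta|^2\le Cc^2/R^3$ and $|\mathbb E'\zeta|\le Cc\varepsilon/R^2$.

Put $\lambda=L^{5/4}$. Then $\lambda|\zeta|=o(1)$ and $\lambda^2c/r^2=L$. Hence, for $\omega\in\{\pm1,\pm i\}$,
$$\mathbb E'e^{2\lambda\operatorname{Re}(\omega\zeta)}\le1+C_2L\,cr/R^2 .$$
Let $y=r/R_{k-1}-r/R_k$ and $B'=2C_2L/a$. We have $r\operatorname{Re}\hat q/(2R^2)\le y\le CL^{-3/2}$, so $2B'y\le1$ and
$$\mathbb E'e^{-2B'y}\le1-B'\,\mathbb E'y\le1-C_2L\,cr/R^2 .$$
By Cauchy–Schwarz, $\exp(\lambda\operatorname{Re}(\omega D_k)+B'r/R_k)$ is a supermartingale. Therefore $\mathbb Ee^{\lambda|D_k|/\sqrt2}\le4e^{2B'}\le e^{CL}$.

Now (8), Markov's inequality and a union bound over $k\le n\le Te^{2L}$ give $\lambda|D_k|\le CL$ on $\{\operatorname{Re}z\ge r\}$ for all $k\le n$, with high probability. This is part 2.

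The union bound uses only the law of each $Z_k$ separately, so it also applies to $\tilde\Phi_k$. ∎

## 4. Extremes of the field

Throughout this section $\rho\in[A\varepsilon,\varepsilon L]$, and all estimates are uniform in $\rho$. Put
$$\eta_k(z,\theta)=\varepsilon\operatorname{Re}\kappa(z_{k-1}-i\theta).$$
Let $\gamma_1,\dots,\gamma_n$ be independent continuous centred Gaussian fields on $\mathcal S_\rho$, independent of the angles, with
$$\mathbb E\gamma_k(z)\gamma_k(z')=\int\eta_k(z,\theta)\eta_k(z',\theta)\,\nu(d\theta).$$
By (1), $\mathbb E\gamma_k(z)^2\le Cc/s_{k-1}$. Let $\Gamma=\sum_k\gamma_k$.

**Lemma 6.** For $z,z'\in\mathcal S_\rho$ and $\delta=\rho+\operatorname{dist}(\operatorname{Im}(z-z'),2\pi\mathbb Z)$,
$$\mathbb E\,\Gamma(z)\Gamma(z')=\log(1/\delta)+O(1).$$

*Proof.* The covariance is
$$c\sum_{k<n}\int\operatorname{Re}\kappa(z_k-i\theta)\operatorname{Re}\kappa(z_k'-i\theta)\,h(\theta)\frac{d\theta}{2\pi},$$
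where $z'_k=\varphi_{ck}(z')$. In the $k$th term integrate over $|\theta-\operatorname{Im}z_k|\le\pi$, and replace $h(\theta)$ by $\operatorname{Re}p(z_k)$. These differ by at most $C|z_k-i\theta|^\alpha$, whose integral against the first Poisson kernel is $O(s_k^\alpha)$. The second kernel is $O(1/s_k)$. The total error is therefore $O(\sum_kcs_k^{\alpha-1})=O(1)$.

By the semigroup property of the Poisson kernel, what remains is
$$\sum_{k<n}c\operatorname{Re}p(z_k)\operatorname{Re}\kappa\big(z_k+\overline{z_k'}\big).$$
By periodicity we may assume $|\operatorname{Im}(z-z')|\le\pi$. The flow is bi-Lipschitz and commutes with translation by $2\pi i$. Hence $|z_k-z_k'|\le C\delta$ and $\operatorname{dist}(z_k+\overline{z_k'},2\pi i\mathbb Z)\ge\delta/C$.

For bounded $\operatorname{Re}\zeta$ we have $\operatorname{Re}\kappa(\zeta)\le C\operatorname{Re}\zeta/\operatorname{dist}(\zeta,2\pi i\mathbb Z)^2$. So the terms with $s_k\le\delta$ are $O(cs_k/\delta^2)$, and their sum is $O(1)$.

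For $s_k>\delta$, (1) gives
$$\operatorname{Re}\kappa\big(z_k+\overline{z_k'}\big)=\kappa(2\operatorname{Re}z_k)+O(\delta/s_k^2)=\frac1{\operatorname{Re}z_k}+O(1+\delta/s_k^2).$$
The flow equation gives
$$\frac{c\operatorname{Re}p(z_k)}{\operatorname{Re}z_k}=\log\frac{\operatorname{Re}z_{k+1}}{\operatorname{Re}z_k}+O\Big(\frac{c^{1+\alpha}}{s_k}+\frac{c^2}{s_k^2}\Big).$$
The resulting errors have bounded sum, and the logarithms telescope to $\log(1/\delta)+O(1)$. If there is no $k<n$ with $s_k>\delta$, then $\delta\asymp1$ and the claim also holds. ∎

For a rectangle $S\subset\mathcal S_\rho$, a number $b\in\{\pm2,\pm3\}$ and a continuous real field $V$, define the free energy
$$\mathcal F_{b,S}(V)=\frac1{|b|}\log\Big(\rho^{-2}\int_Se^{bV}\Big),$$
where the integral is with respect to area. Given pairs $(b_i,S_i)$ for $i\le N$, write $\mathcal F(V)\in\mathbb R^N$ for the vector of their free energies. For bounded $f\in C^3(\mathbb R^N)$, let $\|f\|$ be the largest supremum norm of its partial derivatives of orders $1$, $2$ and $3$.

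**Proposition 7 (comparison).** Let $\Gamma'$ be a continuous centred Gaussian field on $\bigcup_iS_i$ whose covariance differs from that of $\Gamma$ by at most $C_0$. Then
$$|\mathbb Ef(\mathcal F(U))-\mathbb Ef(\mathcal F(\Gamma'))|\le C\|f\|.$$
Here $C$ may depend on $N$ and $C_0$, but not on $c$, $\rho$ or the rectangles.

*Proof.* **Step 1: Taylor expansion.** Let $\langle\cdot\rangle$ be any probability average. Suppose $|v|\le3W$, and let $\chi\ge0$ be nondecreasing. Jensen's inequality and Chebyshev's association inequality give
$$\frac{\langle\chi(W)e^v\rangle}{\langle e^v\rangle}\le\langle\chi(W)e^{3W}\rangle\langle e^{3W}\rangle\le\langle\chi(W)e^{6W}\rangle.\tag9$$

Given $V$, let $\langle\cdot\rangle_i$ be the average on $S_i$ with density proportional to $e^{b_iV}$. The derivatives of $t\mapsto\mathcal F_{b_i,S_i}(V+tv)$ are constant multiples of the cumulants of $v$ under the density proportional to $e^{b_i(V+tv)}$. Taylor's formula, Hölder's inequality and (9) therefore give
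$$\begin{aligned}f(\mathcal F(V+v))={}&f(\mathcal F(V))+\sum_i\big(a_i\langle v\rangle_i+a_i'\langle v^2\rangle_i\big)+\sum_{i,j}a_{ij}\langle v\rangle_i\langle v\rangle_j\\&+O\Big(\|f\|\sum_i\langle|v|^3e^{6|v|}\rangle_i\Big).\end{aligned}\tag{10}$$
The coefficients do not depend on $v$ and are $O(\|f\|)$.

**Step 2: telescoping.** Put $V_k=\operatorname{Re}X_{k-1}+\sum_{j>k}\gamma_j$. Then
$$\mathbb Ef(\mathcal F(U))-\mathbb Ef(\mathcal F(\Gamma))=\sum_{k=1}^n\mathbb E\big[f(\mathcal F(V_k+\operatorname{Re}\xi_k))-f(\mathcal F(V_k+\gamma_k))\big].\tag{11}$$
Fix $k$. Write $s=s_{k-1}$, $\tau=\tau_{k-1}$ and
$$e_k=\frac cs\big(s^\alpha+\tau^{-1/2}\big).$$
Comparison with integrals shows that $\sum_ke_k\le C$. We claim that the $k$th term of (11) is $O(\|f\|e_k)$.

Condition on $\Theta_1,\dots,\Theta_{k-1}$ and $(\gamma_j)_{j>k}$, and apply (10) with $V=V_k$. Both $\Theta_k$ and $\gamma_k$ are independent of this conditioning, and $|\xi_k|\le C$. It therefore suffices to bound the expectations of $\langle Q_1\rangle_i$, of $\langle Q_2(z,z)\rangle_i$, and of the average of $Q_2$ under $\langle\cdot\rangle_i\otimes\langle\cdot\rangle_j$, where
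$$\begin{aligned}Q_1(z)&=|\mathbb E'\xi_k(z)|+\mathbb E'|\xi_k(z)|^3+\mathbb E\big[|\gamma_k(z)|^3e^{6|\gamma_k(z)|}\big],\\Q_2(z,z')&=\big|\mathbb E'[\operatorname{Re}\xi_k(z)\operatorname{Re}\xi_k(z')]-\mathbb E[\gamma_k(z)\gamma_k(z')]\big|.\end{aligned}$$
By (6) and $R\ge\rho/2$, at all points
$$Q_1,\ Q_2\le Cc/\rho=C\tau\,c/s.\tag{12}$$

**Step 3: good points.** Call $z$ *good* if $|X_{k-1}(z)|\le\sqrt\tau$, and *bad* otherwise. At a good point, (7) gives $R\asymp s$ and $|u-z|\le Cs$. By (6) and $s\ge\varepsilon$,
$$Q_1(z)\le C\big(cs^{\alpha-1}+c\varepsilon/s^2+(c/s)^{3/2}\big)\le Ce_k .$$
Also $p(z)/p(u)=1+O(s^\alpha)$ and $|\hat q|\le Cs$, so (5) becomes
$$\xi_k=\varepsilon^{-1}\hat q\,(1+O(s^\alpha))+O(\varepsilon).$$

Let $\|\cdot\|_2$ be the $L^2$ norm over $\Theta_k$. Use Lemma 3, and integrate $\kappa'$ along the segments from $z_{k-1}$ to $u-ix$, for $x\in\operatorname{supp}\mu$. Minkowski's inequality, (1) and (7) give
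$$\|\varepsilon^{-1}\hat q-\varepsilon\kappa(z_{k-1}-i\Theta_k)\|_2\le C\varepsilon\cdot\varepsilon\sqrt\tau\cdot s^{-3/2}\le C\sqrt{c/s}\;\tau^{-1/2}.$$
Since $\varepsilon=\sqrt{c/s}\,\sqrt s$ and $\alpha\le\frac12$, it follows that
$$\|\operatorname{Re}\xi_k(z)-\eta_k(z,\Theta_k)\|_2\le C\sqrt{c/s}\,(s^\alpha+\tau^{-1/2}).$$
Both variables in this difference have norm at most $C\sqrt{c/s}$. By Cauchy–Schwarz, $Q_2(z,z')\le Ce_k$ whenever $z$ and $z'$ are both good.

**Step 4: bad points carry little weight.** Let $\langle\cdot\rangle_i^\circ$ be the average on $S_i$ with density proportional to $\exp(b_i\sum_{j>k}\gamma_j)$. This random measure is independent of $X_{k-1}$, and $\langle\cdot\rangle_i$ is its tilt by $\exp(b_i\operatorname{Re}X_{k-1})$. By (9), independence and Lemma 4,
$$\mathbb E\langle e^{|X_{k-1}|}\rangle_i\le\mathbb E\langle e^{7|X_{k-1}|}\rangle_i^\circ\le\sup_{z\in\mathcal S_\rho}\mathbb Ee^{7|X_{k-1}(z)|}\le C\tau^B.$$
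Hence
$$\mathbb E\langle\mathbf 1_{\rm bad}\rangle_i\le C\tau^Be^{-\sqrt\tau}\le C\tau^{-3/2}.$$
By (12), bad points, and pairs containing a bad point, contribute at most $C(c/s)\tau^{-1/2}\le Ce_k$. This proves the claim, and with it the proposition for $\Gamma'=\Gamma$.

**Step 5: changing the Gaussian field.** Take $\Gamma$ and $\Gamma'$ independent. Write each, in law, as a sum of $M$ independent copies of itself multiplied by $M^{-1/2}$. Exchange the summands one at a time using (10). The first-order terms have mean zero. The second-order terms contribute at most $CC_0\|f\|$ in total. The remainders sum to $O(M^{-1/2})$ for fixed $c$. Let $M\to\infty$. ∎

Define
$$M^\pm_\rho(\theta,\ell)=\max\{\pm U(z):\ \rho\le\operatorname{Re}z\le2\rho,\ |\operatorname{Im}z-\theta|\le\ell\}.$$

**Proposition 8.** Let $\rho=\rho(c)\in[A\varepsilon,\varepsilon L]$, and fix either sign.

1. $\max_{\rho\le\operatorname{Re}z\le2\rho}(\pm U)=m(\log(1/\rho))+O_{\mathbb P}(1)$.
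2. Let $\theta_1,\dots,\theta_J$ be fixed and distinct modulo $2\pi$. If $\ell=\ell(c)\to0$ and $\ell\ge\sqrt\varepsilon$, then
$$\left(\frac{M_\rho^\pm(\theta_j,\ell)-m(\log(\ell/\rho))}{\sqrt{\log(1/\ell)}}\right)_{j\le J}\Longrightarrow(\mathcal N_j)_{j\le J}.$$

*Proof.* We treat the plus sign. The other case is the same with $b<0$, because centred Gaussian fields are symmetric. For part 1 it suffices to treat one window with $\ell=\frac12$, since seven such windows cover the circle.

Put
$$S_j=[\rho,2\rho]\times[\theta_j-\ell,\theta_j+\ell],\qquad S_j'=[\rho/2,3\rho]\times[\theta_j-2\ell,\theta_j+2\ell].$$
Then
$$3\mathcal F_{3,S_j}(U)-2\mathcal F_{2,S_j}(U)\le M^+_\rho(\theta_j,\ell)\le\mathcal F_{2,S_j'}(U)+C.\tag{13}$$
The first inequality is $\int e^{3U}\le e^{\max U}\int e^{2U}$. The second is the sub-mean-value inequality for $e^{2U}$ on a disc of radius $\rho/2$, which holds because $U$ is harmonic.

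Let $t=\log(\ell/\rho)$, which tends to infinity. On $S_j'$ define
$$\Gamma'(z)=Y_t^{(j)}\Big(\frac{\operatorname{Im}z-\theta_j}\ell\Big)+\sqrt{\log(1/\ell)}\;\mathcal N_j,$$
where the $Y_t^{(j)}$ are copies of $Y_t$, and all these fields and variables are independent. By Lemma 6, the covariance of $\Gamma'$ is within $O(1)$ of that of $\Gamma$, both within a rectangle and between different rectangles.

By the freezing theorem with $\beta=2,3$ and stationarity, each of the three free energies in (13), evaluated at $\Gamma'$, equals
$$m(t)+\sqrt{\log(1/\ell)}\;\mathcal N_j+O_{\mathbb P}(1).\tag{14}$$

For part 1, let $f_0:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Apply Proposition 7 to $f(x)=f_0((x-m(t))/y)$, where $y\ge1$. For each of the three free energies,
$$\mathbb P(|\mathcal F(U)-m(t)|>2y)\le\mathbb P(|\mathcal F(\Gamma')-m(t)|>y)+C/y .$$
So $\mathcal F(U)-m(t)$ is tight, and (13) gives part 1.

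For part 2, centre all $3J$ free energies by $m(t)$ and divide by $\sqrt{\log(1/\ell)}$. A fixed smooth compactly supported function of this vector corresponds to an $f$ with $\|f\|\to0$. By Proposition 7 and (14), the normalised vector for $U$ converges in law, and in the limit its three coordinates with index $j$ all equal $\mathcal N_j$. Now (13) gives part 2. ∎

## 5. From the field to the cluster

From now on $X=X_n$ and $U$ are defined using $\tilde\Phi_n$ in place of $Z_n$. This does not change their law. We work on the event of Lemma 5, on which all estimates in this section are deterministic and uniform.

Write $g=g_T$ and $\psi(z)=\Psi_T(e^z)$. By §3, $\psi$ is a $C^{1,\alpha}$ bi-Lipschitz embedding of the cylinder $\{0\le\operatorname{Re}z\le1\}/2\pi i\mathbb Z$. So $\partial\mathcal K_T$ is a $C^{1,\alpha}$ Jordan curve, with outward unit normal $\mathbf n(\theta)=\psi'(i\theta)/\sigma(\theta)$.

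Let $\operatorname{sd}$ be the signed distance to this curve, positive outside. Since $(\varepsilon L^2)^{1+\alpha}=o(\varepsilon)$, linearising $\psi$ at $i\theta$ gives the following. If $w=\psi(i\theta)+\mathbf n(\theta)v$ with $|v|\le\varepsilon L^2$, then
$$\operatorname{sd}(w)=\operatorname{Re}v+o(\varepsilon),\qquad g(w)=(\operatorname{Re}v)^+/\sigma(\theta)+o(\varepsilon).\tag{15}$$

We have $H(\tilde\Phi_n(z))-H(z_n)=\varepsilon X(z)/p(z)$ and $z_n=\varphi_T(z)+O(c)$. Since $H'$ is Hölder and $|X|\le CL$,
$$\tilde\Phi_n(z)=\varphi_T(z)+\varepsilon\varphi_T'(z)X(z)+o(\varepsilon)\qquad(\operatorname{Re}z\ge\rho_0).\tag{16}$$
Hence, for $z=r+i\theta$ with $\rho_0\le r\le\varepsilon L^{3/2}$, the point $w=\Phi_n(e^z)$ satisfies
$$\begin{gathered}w=\psi(i\theta)+\psi'(i\theta)(r+\varepsilon X(z))+o(\varepsilon),\\\operatorname{sd}(w)=\sigma(\theta)(r+\varepsilon U(z))+o(\varepsilon),\qquad g(w)=(r+\varepsilon U(z))^++o(\varepsilon).\end{gathered}\tag{17}$$

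We also have
$$|G_n-g|\le C\varepsilon L\quad\text{on }\mathbb C.\tag{18}$$
On $\{G_n\ge\rho_0\}$ this follows from (16), because $g\circ\exp$ is Lipschitz. On $\{G_n<\rho_0\}$ it then follows from the maximum principle for the subharmonic function $g\ge0$.

**Lemma 9 (holes are small).** If $G_n(w)\le1$, then $\operatorname{dist}(w,K_n)\le C\max(G_n(w),\rho_2)$.

*Proof.* By Lemma 5, $|\tilde\Phi_k'|\le C$ on $\{\operatorname{Re}z\ge\rho_2\}$ for every $k\le n$. The set $\{G_n\le1\}$ is uniformly bounded. Koebe's quarter theorem therefore gives
$$\operatorname{dist}(w,K_k)\le CG_k(w)\quad\text{whenever }\rho_2\le G_k(w)\le1.\tag{19}$$
This settles the case $G_n(w)\ge\rho_2$. If $G_0(w)<\rho_2$, then $w$ is within $C\rho_2$ of $K_0$.

In the remaining case choose $k<n$ with $G_k(w)\ge\rho_2>G_{k+1}(w)$. By the maximum principle, the Green functions of $K_0$ and $K_0\cup P$ differ by at most $\Lambda\varepsilon$. By conformal invariance, so do $G_k$ and $G_{k+1}$. Thus $G_k(w)\le2\rho_2$, and (19) applies. Since $K_k\subset K_n$, the claim follows. ∎

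Let $\Sigma=\{\rho_0\le\operatorname{Re}z\le2\rho_0\}$, and write $\sigma U$ for the function $\sigma(\operatorname{Im}z)U(z)$.

**Proposition 10 (outer deviation).**
$$\max_{K_n}g=\varepsilon\max_\Sigma U+O(\varepsilon),\qquad\max_{w\in K_n}\operatorname{dist}(w,\mathcal K_T)=\varepsilon\max_\Sigma\sigma U+O(\varepsilon).$$

*Proof.* Both maxima over $\Sigma$ are nonnegative, because $U$ has mean zero over a period of each vertical line.

*Upper bounds.* Let $w=\psi(r+i\theta)\in K_n\setminus\mathcal K_T$. Increase $r$ until the point reaches $\{G_n=\rho_0\}$, say at
$$w'=\psi(r'+i\theta)=\Phi_n(e^{z'}),\qquad\operatorname{Re}z'=\rho_0 .$$
By (18), $r\le r'\le C\varepsilon L$. So $g(w)\le g(w')$ and, by (15), $\operatorname{sd}(w)\le\operatorname{sd}(w')+o(\varepsilon)$. Now apply (17) to $w'$.

*Lower bounds.* Let $z\in\Sigma$ and $w_0=\Phi_n(e^z)$. The function $v=g-G_n$ is continuous, is subharmonic off $K_n$, and equals $g$ on $K_n$. By (18) and (17), it satisfies $v\le C\varepsilon L$ and $v(w_0)\ge\varepsilon U(z)-o(\varepsilon)$.

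By Lemma 9 and Beurling's estimate, Brownian motion from $w_0$ leaves $B(w_0,\sqrt\varepsilon)$ before hitting the connected set $K_n$ with probability at most $C(\rho_2/\sqrt\varepsilon)^{1/2}=o(1/L)$. Optional stopping therefore gives a point $w\in K_n$ with
$$|w-w_0|\le\sqrt\varepsilon,\qquad g(w)\ge\varepsilon U(z)-o(\varepsilon).$$
This proves the first lower bound.

If $g(w)>0$, then $w=\psi(g(w)+i\theta')$ with $g(w)\le C\varepsilon L$ and $|\theta'-\operatorname{Im}z|\le C\sqrt\varepsilon$. Since $\sigma$ is Hölder, (15) gives
$$\operatorname{dist}(w,\mathcal K_T)=\sigma(\operatorname{Im}z)\,g(w)+o(\varepsilon).$$
This also holds if $g(w)=0$, and the second lower bound follows. ∎

The inner deviation is controlled by the field at the coarser scale $\rho_1$. This will make it smaller than the outer deviation.

**Proposition 11 (inner deviation).**
$$\max_{w\in\mathcal K_T}\operatorname{dist}(w,K_n)\le\varepsilon\max\Big(L,\ \max_{\operatorname{Re}z=\rho_1}(-\sigma U)+C\Big).$$

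*Proof.* Let $w\in\mathcal K_T$, and suppose that $d=\operatorname{dist}(w,K_n)\ge\varepsilon L$. By (18) and Lemma 9, $\rho_2\le G_n(w)\le C\varepsilon L$ and $d\le C\varepsilon L$. By (17), $w$ is within $C\varepsilon L$ of some point $\psi(i\theta)$.

For real $y=O(\varepsilon L)$ put $w_y=w-(d-y)\mathbf n(\theta)$. By (15) and $\operatorname{sd}(w)\le0$,
$$\operatorname{sd}(w_y)\le y-d+o(\varepsilon).\tag{20}$$
By (18), $G_n(w_y)=O(\varepsilon L)$. If $w_y=\Phi_n(e^z)$ with $\operatorname{Re}z\ge\rho_0$, then (17) shows that $z$ is within $O(\varepsilon L)$ of $i\theta$ modulo $2\pi i$.

Take $y_2=C_3\rho_2$ with $C_3$ large. Since $\operatorname{dist}(w_{y_2},K_n)\ge y_2$, Lemma 9 gives $G_n(w_{y_2})\ge\rho_2$. On $\{\operatorname{Re}z\ge\rho_2\}$, Lemma 5 and (16) give $\tilde\Phi_n'=(1+O(L^{-1/4}))\varphi_T'$. Hence
$$|\nabla G_n(w_{y_2})|=(1+O(L^{-1/4}))/\sigma(\theta).$$

The function $G_n$ is positive and harmonic in $B(w,d)$. For $0<y\le d$, the point $w_y$ is at distance $y$ from the boundary of this disc. Harnack's gradient inequality gives
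$$|\nabla\log G_n(w_y)|\le\frac{2d}{y(2d-y)}=\frac1y+\frac1{2d-y}.$$
Integrate this from $y$ to $y_2$, and then use it once more at $y_2$. For $0<y\le y_2$ we get
$$G_n(w_y)\ge\frac y{y_2}\Big(1-\frac{y_2}{2d}\Big)G_n(w_{y_2})\ge y\Big(1-\frac{y_2}{2d}\Big)^2|\nabla G_n(w_{y_2})|\ge\frac{y\,(1-CL^{-1/4})}{\sigma(\theta)}.$$
Since $\rho_1L^{-1/4}=\varepsilon$, it follows that $G_n(w_{y_1})\ge\rho_1$ for $y_1=\sigma(\theta)\rho_1+C_4\varepsilon$, with $C_4$ large.

On the other hand, (17) shows that $\operatorname{sd}\ge-C\varepsilon L$ wherever $\rho_0\le G_n\le\varepsilon L^{3/2}$. So (20) forces $G_n(w_y)<\rho_0$ at $y=-C_5\varepsilon L$, with $C_5$ large.

By continuity there is $y_0\in[-C_5\varepsilon L,y_1]$ such that $w_{y_0}=\Phi_n(e^z)$ with $\operatorname{Re}z=\rho_1$. By (17) and (20),
$$\sigma(\operatorname{Im}z)\,(\rho_1+\varepsilon U(z))\le\sigma(\theta)\rho_1-d+C\varepsilon.$$
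Since $\sigma(\operatorname{Im}z)-\sigma(\theta)=O((\varepsilon L)^\alpha)$, we conclude that $d\le-\varepsilon\,\sigma(\operatorname{Im}z)U(z)+C\varepsilon$. ∎

## 6. Proof of Theorem 1

Part (a) follows from Proposition 10 and Proposition 8(1), because $m(\log(1/\rho_0))=m(L)+O(1)$.

For the other parts put
$$\mathcal O=\sigma_*^{-1}\max_\Sigma\sigma U,\qquad\mathcal I=\sigma_*^{-1}\max_{\operatorname{Re}z=\rho_1}(-\sigma U).$$
The maximum principle gives $\sigma_*\ge\Psi_T'(\infty)>1$. So by Propositions 10 and 11, with high probability,
$$\mathcal O-C\le\mathcal D\le\max(\mathcal O,\mathcal I,L)+C.\tag{21}$$
Proposition 8(1), with $\rho=\rho_0$ and $\rho=\rho_1$, now gives $\mathcal D\le m(L)+O_{\mathbb P}(1)$.

**(c)** If $\sigma$ is constant, then $\mathcal O=\max_\Sigma U=m(L)+O_{\mathbb P}(1)$. This is the matching lower bound.

**(b)** Let $\theta_*$ maximise $\sigma$, and put $\ell=L^{-1/\alpha}$. Then $\sigma/\sigma_*\ge1-C/L$ within distance $\ell$ of $\theta_*$. With high probability $|U|\le CL$ on $\Sigma$, and so
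$$\mathcal O\ge M^+_{\rho_0}(\theta_*,\ell)-C .$$
By Proposition 8(2), the right side is $\sqrt2L+O_{\mathbb P}(\log L)$.

**(d)** Put
$$b_L=\sqrt2L-\tfrac5{2\sqrt2}\log L,\qquad v_L=\sqrt{\tfrac12\log L},\qquad\ell_-=L^{-1/2},\qquad\ell_+=L^{-1/2}\log L .$$
For both $\ell=\ell_\pm$ we have $m(\log(\ell/\rho_0))=b_L+O(\log\log L)$ and $\sqrt{\log(1/\ell)}\sim v_L$. By Proposition 8(2), for both values of $\ell$,
$$v_L^{-1}\Big(\max_jM^+_{\rho_0}(\theta_j,\ell)-b_L\Big)\Longrightarrow\max_j\mathcal N_j.\tag{22}$$
The same proposition at scale $\rho_1$ gives
$$\max_jM^-_{\rho_1}(\theta_j,\ell_+)=b_L-\tfrac{\sqrt2}4\log L+O_{\mathbb P}(v_L).\tag{23}$$

Within distance $\ell_-$ of a point $\theta_j$ we have $\sigma/\sigma_*\ge1-C/L$. At distance more than $\ell_+$ from all the $\theta_j$ we have $\sigma/\sigma_*\le1-(\log L)^2/(CL)$. By Proposition 8(1), the latter angles contribute at most $m(L)-(\log L)^2/C+O_{\mathbb P}(1)$ to $\mathcal O$ and to $\mathcal I$.

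With high probability, this contribution, the quantity (23) and $L$ are all smaller than $\max_jM^+_{\rho_0}(\theta_j,\ell_+)$. So (21) gives, with high probability,
$$\max_jM^+_{\rho_0}(\theta_j,\ell_-)-C\le\mathcal D\le\max_jM^+_{\rho_0}(\theta_j,\ell_+)+C .$$
By (22), the two sides have the same limit law after centring by $b_L$ and dividing by $v_L$. This proves (d). ∎

## 7. Proof of Theorem 2

Here $\nu$ is arbitrary, and constants depend only on $T$ and $\Lambda$. Put $r=c^{1/8}$, so that $\varepsilon=r^4$.

**The maps.** By (1), $\operatorname{Re}\varphi_t(z)\le\operatorname{Re}z+1+3t$. The Schwarz–Pick lemma and Cauchy's estimate then give $|\varphi_t'|\le C/r$ and $|\varphi_t''|\le C/r^2$ on $\{\operatorname{Re}z\ge r\}$, for $t\le T+1$.

For $\operatorname{Re}u\ge r$ and $\hat q=q(u-i\Theta)$, Lemma 3 and (1) give
$$|\hat q|\le Cc/r,\qquad\mathbb E\hat q=cp(u)+O(c\varepsilon/r^2),\qquad\varphi_c(u)=u+cp(u)+O(c^2/r^3).$$

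Fix $k\le n$ and $z$ with $\operatorname{Re}z=r$. The process $j\mapsto\varphi_{c(k-j)}(Z_j(z))$ runs from $\varphi_{ck}(z)$ to $Z_k(z)$. Its increments have the form $\varphi_t(u+\hat q)-\varphi_t(\varphi_c(u))$. They are $O(c/r^2)$, and their conditional means are $O(c\varepsilon/r^3+c^2/r^4)=O(cr)$. Azuma's inequality gives
$$\mathbb P\big(|Z_k(z)-\varphi_{ck}(z)|>Cr\big)\le4\exp(-r^6/(Cc))=4\exp(-c^{-1/4}/C).$$

On the line $\operatorname{Re}z=r$ we also have $|Z_k'|\le C/r$, by (2) and Schwarz–Pick. Apply the last bound on an $r^2$-net of one period of this line, and then use the maximum principle. Transfer the result to $\tilde\Phi_k$ and take a union bound over $k$. Since $|\partial_t\varphi_t|\le C/r$, we find that with probability at least $1-\exp(-c^{-1/5})$,
$$|\tilde\Phi_k(z)-\varphi_t(z)|\le Cr\qquad(\operatorname{Re}z\ge r,\ k\le n,\ ck\le t\le c(k+1)).\tag{24}$$
This proves the first assertion. From now on assume (24).

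**The Green functions.** All the hulls involved lie in $\Omega=\{|w|\le5e^{T+1}\}$. By Beurling's estimate and the maximum principle, the functions $g_t$ are uniformly $\frac12$-Hölder. For $k$ and $t$ as in (24), we get
$$|G_k-g_t|\le C\sqrt r\quad\text{on }\Omega.\tag{25}$$
Indeed, this follows from (24) where $G_k\ge r$, and then from the maximum principle for $g_t$ where $G_k<r$.

We also need a deterministic lower bound. If $w\in\Omega$, $0<d\le1$, $t\le T+1$ and $B(w,d)\cap\mathcal K_t=\emptyset$, then
$$g_t(w)\ge e^{-C/d^2}.\tag{26}$$
To prove it, let $u=\log w$ and $d'=d/C$, with $C$ chosen so that $B(u,d')\subset\varphi_t(\mathbb H)\subset\mathbb H$. The domain $\varphi_t(\mathbb H)$ is mapped into itself by every $\varphi_s$. So $f_s=\operatorname{Re}(\varphi_t^{-1}\circ\varphi_s)$ is positive and harmonic on $B(u,d')$.

The derivative $\partial_sf_s(u)$ is the derivative of $f_s$ at $u$ along the vector $p(u)$. Harnack's gradient inequality and (1) therefore give
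$$|\partial_s\log f_s(u)|\le2|p(u)|/d'\le C/d^2 .$$
Since $f_0(u)=g_t(w)$ and $f_t(u)=\operatorname{Re}u\ge d'$, we obtain (26).

**The sets.** Let $t\le T$ and $k=\lfloor t/c\rfloor$.

If $w\in K_k\setminus\mathcal K_t$, put $d=\min(1,\operatorname{dist}(w,\mathcal K_t))$. Then (25) and (26) give $e^{-C/d^2}\le C\sqrt r$.

If $w\in\mathcal K_t\setminus K_k$, put $d=\min(1,\frac12\operatorname{dist}(w,K_k))$. Let $j$ be the first index for which $\mathcal K_{cj}$ meets $B(w,d)$, so that $1\le j\le k+1$. At a point of this intersection, (25) gives $G_{j-1}\le C\sqrt r$. The function $G_{j-1}$ is positive and harmonic on $B(w,2d)$, so Harnack's inequality gives $G_{j-1}(w)\le C\sqrt r$. By (25) again, $g_{c(j-1)}(w)\le C\sqrt r$. Since $B(w,d)$ misses $\mathcal K_{c(j-1)}$, (26) gives $e^{-C/d^2}\le C\sqrt r$.

In both cases $d\le C/\sqrt{\log(1/c)}$, which proves the second assertion. ∎
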